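\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}

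\begin{document}

\title[Completed rings of invariants]{On factoriality of completed rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{13A50, 13F15, 13C20, 13J10}
\keywords{modular invariant theory, factorial ring, completion, divisor class group,
cyclic group, norm, trace, Frobenius map}

\begin{abstract}
The ring of polynomial invariants of a finite $p$-group in characteristic $p$ is factorial.
Fossum and Griffith proved in 1975 that it stays factorial under completion in the case of the
regular representation of a cyclic group. We decide the question for all representations of all
cyclic $p$-groups, in terms of the Jordan form of a generator. Factoriality is usually lost, and
the class group of the completion is then uncountable. The obstruction that we find also applies
to non-cyclic groups.
\end{abstract}

\maketitle

\section*{Introduction}

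Let $G$ be a finite $p$-group acting linearly on a polynomial algebra $R$ over a field $k$ of
characteristic $p$. Then $R^G$ is factorial, by Samuel's theory of descent \cite{samuel}. The
subject of this article is the question whether the completion of $R^G$, that is, the ring
$\Rhat^G$ of invariant power series, is factorial too. There is no general reason for this, since
graded factorial rings can acquire divisor classes upon completion; see \cite{lipman}.

The question first arose in the search for factorial rings that are not Cohen-Macaulay. Bertin
\cite{bertin} found such a ring among the invariant rings of the cyclic group of order $4$. In
order to have complete local examples, Fossum and Griffith \cite{fg} proved that $\Rhat^G$ is
factorial when $G$ is cyclic and acts by its regular representation. In that case $G$ permutes the
monomials of $R$. Much has since been learned about the other representations of cyclic
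$p$-groups: Almkvist and Fossum \cite{af} decomposed their symmetric powers for $|G|=p$, and
Ellingsrud and Skjelbred \cite{es} computed the depth of the invariants. To our knowledge,
however, the factoriality of $\Rhat^G$ has remained undecided, even for the indecomposable
representations of the group of order $p$.

We give the full answer for cyclic $p$-groups $G=\langle\sigma\rangle$. Discard all Jordan blocks
of $\sigma$ whose size is one of $1,p,p^2,\dots$. Let $n_1\le\dots\le n_s$ be the sizes of the
remaining blocks, and let $q_i$ be the power of $p$ with $q_i<n_i<pq_i$. We show in
Theorem~\ref{T:main} that $\Rhat^G$ is factorial if and only if $s=0$ or
\begin{equation}\tag{$*$}\label{E:star}
q_1<\dots<q_s,\qquad n_1\in\{q_1+1,\ pq_1-1\},\qquad n_i=pq_i-1\quad(i\ge2).
\end{equation}
In all other cases, the class group of $\Rhat^G$ has cardinality $|k|^{\aleph_0}$. In particular,
an indecomposable representation gives a factorial ring precisely when its dimension differs from
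a power of $p$ by at most $1$. For non-cyclic groups, we obtain a necessary condition and a
sufficient condition, but no classification.

The material is arranged as follows. Section~\ref{S:class} expresses the class group in terms of
multiplicative cocycles and attaches to each of these its leading term, a class in $H^1(G,R)$. The
difficulty is to tell which classes occur as leading terms. Section~\ref{S:norm} supplies the main
tool for this: on the ideal of the fixed points of the subgroup of order $p$, norms can be written
as traces. Consequently, additive cocycles with values in that ideal lift to multiplicative ones.
In Section~\ref{S:stab}, we show that one non-trivial cocycle of this kind, for the stabilizer of
one point, makes the class group uncountable. Section~\ref{S:frob} goes in the opposite direction
and exhibits actions for which the Frobenius map is injective on $H^1(G,R)$; this forces
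factoriality. The two methods are shown in Section~\ref{S:cyclic} to cover all representations of
cyclic $p$-groups, and some examples are given there.

\begin{notat}
We fix a field $k$ of characteristic $p>0$, a finite group $G$, and a finite-dimensional
$kG$-module $V$. Put $R=S(V)=\bigoplus_dR_d$ and $\Rhat=\prod_dR_d$. A \emph{$G$-algebra} is a
commutative $k$-algebra $T$ on which $G$ acts by $k$-algebra automorphisms. If $T$ is graded, it
is understood that $T_0=k$ and that $G$ preserves degrees. For $H\le G$ and $a\in T$, we write
$\tr_H(a)=\sum_{g\in H}g(a)$ and $\N_H(a)=\prod_{g\in H}g(a)$, and $I_T(H)$ is the ideal generated
by all $(g-1)T$ with $g\in H$. The Frobenius map $a\mapsto a^p$ is additive and $G$-equivariant;
the induced map on $H^1(H,T)$ is denoted by $F$.

If $G=\langle\sigma\rangle$ is cyclic, we identify $H^1(G,M)$ with $\Ker(\tr_G)/(\sigma-1)M$ by
evaluating cocycles at $\sigma$. If $G$ is also a $p$-group, then $V_n=k[t]/(t^n)$ denotes the
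indecomposable module of dimension $n\le|G|$, with $\sigma$ acting as $1+t$. The letter $q$ always
stands for a power of $p$, possibly $1$.
\end{notat}

\section{Class groups and leading terms}\label{S:class}

\subsection{}
In this section, $G$ is any finite subgroup of $\GL(V)$. For $d\ge1$, put
$$
U_d=1+\prod_{e\ge d}R_e\ .
$$
Thus, $\Rhat^*=k^*\times U_1$ and $U_d/U_{d+1}\cong R_d$ as $G$-modules.

\subsection{Descent}
The following lemma is an instance of Samuel's Galois descent \cite{samuel}; see also
\cite[\S16]{fossum}.

\begin{lem}\label{L:descent}
$\Cl(\Rhat^G)$ is the direct product of $H^1(G,U_1)$ and a subgroup of the finite $p'$-group
$\Hom(G,k^*)$. In particular, if $G$ is a $p$-group then $\Cl(\Rhat^G)\cong H^1(G,U_1)$.
\end{lem}

\begin{proof}
Let $L$ be the field of fractions of $\Rhat$. Since $\Rhat$ is factorial, we have
$\Div(\Rhat)=L^*/\Rhat^*$. By Hilbert's Theorem 90, $H^1(G,\Rhat^*)$ is therefore the cokernel of
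$(L^G)^*\to\Div(\Rhat)^G$. This gives an exact sequence
$$
0\to\Cl(\Rhat^G)\to \Hom(G,k^*)\times H^1(G,U_1)\to\bigoplus_{\fq}\bbZ/e(\fq)\ ,
$$
where $\fq$ runs over the primes of height one in $\Rhat^G$ and $e(\fq)$ is the ramification index
of any prime $\fQ$ of $\Rhat$ over $\fq$. The group $H^1(G,U_1)$ is $p$-primary, because $U_1$ is
uniquely divisible by all integers prime to $p$. So it suffices to show that $p\nmid e(\fq)$.

Let $I$ be the inertia group of $\fQ$. Then $e(\fq)$ is also the ramification index of $\fQ$ over
$\Rhat^I$, and we may assume that $I\neq1$. In this case $\fQ$ contains a nonzero element
$x\in V$, whence $\fQ=x\Rhat$ and $I$ stabilizes the line $kx$. Thus, $x^m$ is $I$-invariant for
some $m$ prime to $p$, and $e(\fq)$ divides $m$.
\end{proof}

\subsection{Leading terms}
As in \cite{fg}, we study $H^1(G,U_1)$ by means of the filtration $(U_d)$. A cocycle
$u\colon G\to U_d$ yields a class $\lambda_d(u)\in H^1(G,R_d)$ by reduction modulo $U_{d+1}$.
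Classes of the form $\lambda_d(u)$ will be called \emph{liftable}.

\begin{lem}\label{L:leading}
A class in $H^1(G,U_1)$ is non-trivial if and only if it is represented, for some $d$, by a
cocycle $u\colon G\to U_d$ with $\lambda_d(u)\neq0$.
\end{lem}

\begin{proof}
Suppose that $u\colon G\to U_d$ is the coboundary of $w\in U_e$. If $e<d$ then the component $w_e$
of degree $e$ is invariant, and we may replace $w$ by $w/(1+w_e)\in U_{e+1}$. So we can take
$w\in U_d$, which gives $\lambda_d(u)=0$.

Conversely, if $\lambda_d(u)=0$ then $u$ is the product of the coboundary of some
$w^{(d)}\in U_d$ and a cocycle with values in $U_{d+1}$. If this step can be repeated indefinitely
then $u$ is the coboundary of the convergent product $\prod_{e\ge d}w^{(e)}$.
\end{proof}

\begin{cor}\label{C:leading}
\begin{enumerate}
\item[(a)] If $F$ is injective on $H^1(G,R)$ then $H^1(G,U_1)$ is trivial.
\item[(b)] Suppose that there are degrees $d_1<d_2<\cdots$ and nonzero classes
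$c_i\in H^1(G,R_{d_i})$ all of whose scalar multiples are liftable. Then $H^1(G,U_1)$ has
cardinality $|k|^{\aleph_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) If $u$ has values in $U_d$ then $u^p$ has values in $U_{pd}$, and
$\lambda_{pd}(u^p)=F\lambda_d(u)$. By Lemma~\ref{L:leading}, the $p$-primary group $H^1(G,U_1)$
therefore has no element of order $p$.

(b) For $a\in k$, choose a cocycle $u_{i,a}\colon G\to U_{d_i}$ lifting $ac_i$. Each sequence
$(a_i)$ in $k$ gives a cocycle $\prod_iu_{i,a_i}$. If two sequences $(a_i)$ and $(a_i')$ first
differ at $j$, then the quotient of the two cocycles has values in $U_{d_j}$ and lifts
$(a_j-a_j')c_j\neq0$. So their classes are distinct, by Lemma~\ref{L:leading}. The opposite
inequality is clear, since $|\Rhat|=|k|^{\aleph_0}$.
\end{proof}

\section{Norms and traces}\label{S:norm}

\subsection{}
Let $\Gamma\neq1$ be a cyclic $p$-group and let $Q=\langle\tau\rangle$ be its subgroup of order
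$p$. We consider a $\Gamma$-algebra $T$ and the $\Gamma$-stable ideal $J=I_T(Q)$.

\subsection{Elements of norm one}
All our non-trivial divisor classes will come from the next lemma.

\begin{lem}\label{L:norm}
$\N_\Gamma(1+a)\in1+\tr_\Gamma(J)$ holds for all $a\in J$.
\end{lem}

\begin{proof}
We first treat $Q$. For $a,a'\in T$, the terms in the expansion of $\N_Q(a+a')$ are indexed by the
subsets of $Q$, and $Q$ permutes its proper nonempty subsets freely. Hence
\begin{equation}\label{E:sum}
\N_Q(a+a')=\N_Q(a)+\N_Q(a')+\tr_Q(b)\ ,
\end{equation}
where $b$ is a sum of products of $p$ conjugates of $a$ and $a'$, with both $a$ and $a'$
represented in each product. In particular, $b\in J$ if $a\in J$.

Apply \eqref{E:sum} with $a=\tau(f)$ and $a'=-f$, where $f\in T$. Since $1+(-1)^p=0$ in $k$, we
obtain $\N_Q(\tau(f)-f)=\tr_Q(b)$, where $b\equiv mf^p\equiv m\N_Q(f)\bmod J$ for some integer
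$m$. The invariant $\N_Q(f)$ has trace zero; so $b$ can be replaced by $b-m\N_Q(f)\in J$. Now
$\N_Q$ is multiplicative, $\tr_Q(J)$ is an ideal of $T^Q$, and $\N_Q$ is additive on $J$ modulo
$\tr_Q(J)$, by \eqref{E:sum}. It follows that $\N_Q(J)\subseteq\tr_Q(J)$. One more application of
\eqref{E:sum} shows that, for $a\in J$,
$$
\N_Q(1+a)=1+\tr_Q(b)\qquad\text{for some $b\in J$.}
$$

Taking the product of the conjugates of this equation under $\Gamma/Q$, we find
$$
\N_\Gamma(1+a)=\prod_{\gamma\in\Gamma/Q}\Big(1+\sum_{g\in\gamma}g(b)\Big)
=\sum_X\ \prod_{g\in X}g(b)\ ,
$$
where $X$ runs over the subsets of $\Gamma$ that meet each coset of $Q$ at most once. No nonempty
$X$ is stable under $Q$. Since $Q$ is contained in every non-trivial subgroup of $\Gamma$, the
nonempty sets $X$ are permuted freely by $\Gamma$. Their total contribution therefore belongs to
$\tr_\Gamma(J)$.
\end{proof}

\begin{prop}\label{P:lift}
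Assume that $T$ is graded, and let $h\in J$ be homogeneous of degree $d\ge1$ with
$\tr_\Gamma(h)=0$. Then there is an element $u\in1+h+\prod_{e>d}T_e$ with $\N_\Gamma(u)=1$.
\end{prop}

\begin{proof}
For $e\ge d$, we construct $u_e\in1+J$ so that $\N_\Gamma(u_e)-1$ has no terms of degree $\le e$.
Start with $u_d=1+h$. Given $u_e$, Lemma~\ref{L:norm} shows that the component of degree $e+1$ of
$\N_\Gamma(u_e)$ has the form $\tr_\Gamma(b)$ with $b\in J\cap T_{e+1}$, because $J$ is a graded
ideal. Put $u_{e+1}=u_e(1-b)$. The limit of the $u_e$ is the required element.
\end{proof}

\subsection{Special classes}\label{SS:special}
Now let $C$ be a cyclic $p$-group and $A$ a $C$-algebra. We call a class in $H^1(C,A)$
\emph{special} if there is a proper subgroup $D$ of $C$ so that the class is represented by an
element
$$
h\in I_{A^D}(Q)\qquad\text{with}\qquad \tr_{C/D}(h)=0\ .
$$
Here, $Q$ is the subgroup of order $p$ of $C/D$. It is immediate from the definition that special
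classes remain special under homomorphisms of $C$-algebras, under multiplication by elements of
$A^C$, and under inflation. If $A$ is graded then the homogeneous components of a special class
are special.

\begin{cor}\label{C:lift}
If $C\le\GL(V)$ is a cyclic $p$-group then every special class in $H^1(C,R_d)$ is liftable.
\end{cor}

\begin{proof}
Apply Proposition~\ref{P:lift} with $\Gamma=C/D$ and $T=R^D$. The resulting unit $u\in U_d$
satisfies $\N_C(u)=1$, and so it defines a cocycle lifting the class of $h$.
\end{proof}

\section{Stabilizers of points}\label{S:stab}

\subsection{}
We return to an arbitrary finite subgroup $G\le\GL(V)$ and transport special classes from a point
stabilizer to $G$ by corestriction. To keep them from vanishing, we first multiply by a function
that is zero at the other points of the orbit. This device is used for the relative trace map in
\cite[proof of Lemma 1.1]{lp}; see \cite{kemper} for other properties of $R^G$ that pass to
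stabilizers.

\begin{prop}\label{P:stab}
Let $v\colon V\to k$ be a nonzero linear form whose stabilizer in $G$ is a cyclic $p$-group $C$.
If $H^1(C,R)$ contains a nonzero special class then $\Cl(\Rhat^G)$ has cardinality
$|k|^{\aleph_0}$.
\end{prop}

\begin{proof}
Choose a nonzero special class $c\in H^1(C,R_d)$. Let $\varphi$ be the automorphism of $R$ with
$\varphi(x)=x-v(x)$ for $x\in V$. Put $\fm=VR$ and $\fn=\varphi(\fm)$. Then $\varphi$ commutes
with $C$, and $C$ is the stabilizer of the maximal ideal $\fn$. Since $c$ has nonzero image in
$H^1(C,R/\fm^{d+1})$, the special class $\varphi(c)$ has nonzero image in $H^1(C,R/\fn^{d+1})$.

Put $\fa=\bigcap_{g\in G\setminus C}g(\fn^{d+1})$. By the Chinese remainder theorem, there is an
element $f\in\fa$ with $f\equiv1\bmod\fn^{d+1}$. Replacing $f$ by $\N_C(f)$, we may assume that
$f\in R^C$. The class $c'=f\varphi(c)$ is special, and it is represented by a cocycle with values
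in $\fa$. Let
$$
\rho\colon H^1(G,R)\to H^1(C,R/\fn^{d+1})
$$
be restriction followed by reduction. In the double coset formula for $\res^G_C\cores^G_C(c')$
(\cite[III.9.5]{brown}), the term belonging to $g\notin C$ comes from $H^1(C,\fn^{d+1})$, because
$g(\fa)\subseteq\fn^{d+1}$. Therefore, $\rho(\cores^G_Cc')$ is the image of $\varphi(c)$, which is
nonzero. Hence $\rho(\cores^G_Cc'')\neq0$ holds for some homogeneous component $c''$ of $c'$.

Since $\fm$ is the only prime of $R$ over $\fm\cap R^G$ and $\fn\neq\fm$, there is a homogeneous
$\theta\in R^G$ of positive degree with $\theta\notin\fn$. The map $\rho$ is $R^G$-linear and
$\theta$ acts bijectively on $R/\fn^{d+1}$. Thus, the classes $c_i=\theta^i\cores^G_C(c'')$
$(i\ge1)$ are nonzero, and their degrees increase. For $a\in k$, the class $a\theta^ic''$ is
special, and hence liftable by Corollary~\ref{C:lift}. Corestriction commutes with the $G$-maps
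$U_e\to R_e$; so $ac_i=\cores^G_C(a\theta^ic'')$ is liftable as well. The assertion now follows
from Corollary~\ref{C:leading}(b) and Lemma~\ref{L:descent}.
\end{proof}

\section{The Frobenius map}\label{S:frob}

\subsection{} \label{SS:F}
Let us say that a $G$-algebra $A$ has \emph{property} (F) if $A$ is reduced and $F$ is injective
on $H^1(H,A)$ for all subgroups $H\le G$. A reduced algebra with trivial action has (F), since
$H^1(H,A)=\Hom(H,A)$ in this case. Moreover, for a normal subgroup $N$ of $H$, the exact sequence
\begin{equation}\label{E:infres}
0\to H^1(H/N,A^N)\to H^1(H,A)\to H^1(N,A)
\end{equation}
commutes with $F$. So $F$ is injective on the middle term if it is injective on the outer ones. In
particular, if $G$ acts on $A$ through a quotient group for which (F) holds, then (F) holds for
$G$.

\subsection{Permutation modules}
Together with Corollary~\ref{C:leading}(a), the case $A=k$ of the following lemma recovers the
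theorem of Fossum and Griffith.

\begin{lem}\label{L:perm}
If $A$ has \textnormal{(F)} then so does the polynomial algebra $A[X]$, for any finite $G$-set $X$
of variables.
\end{lem}

\begin{proof}
Let $H\le G$. For a monomial $\mu$ in $X$ with stabilizer $H_\mu$, define
$\pi_\mu\colon H^1(H,A[X])\to H^1(H_\mu,A)$ by restricting to $H_\mu$ and taking the coefficient
of $\mu$. The $H$-module $A[X]$ is a direct sum of modules induced from the $H_\mu$-modules
$A\mu$. By Shapiro's Lemma, the maps $\pi_\mu$ are therefore jointly injective. Since
$H_{\mu^p}=H_\mu$ and $\pi_{\mu^p}F=F\pi_\mu$, the lemma follows.
\end{proof}

\subsection{Blocks of size $pq-1$}
For the rest of this section, $G=\langle\sigma\rangle$ is cyclic of order $pq$, and
$Q=\langle\tau\rangle$ with $\tau=\sigma^q$.

\begin{lem}\label{L:minus}
Let $A$ be a $G$-algebra with \textnormal{(F)} on which $Q$ acts trivially. Then
$A\otimes S(V_{pq-1})$ has \textnormal{(F)}.
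\end{lem}

\begin{proof}
Put $B=A[x_g\mid g\in G]$ and $e=\sum_gx_g$. The algebra in question is $\overline B=B/eB$, which
is reduced. We grade $B$ and $\overline B$ by the degree in the variables $x_g$, so that there are
exact sequences
$$
0\to B_{d-1}\xrightarrow{\ e\ }B_d\to\overline B_d\to0\ .
$$
Fix a subgroup $1\neq H\le G$; so $Q\le H$. It suffices to show that $F$ is injective on each
$H^1(H,\overline B_d)$. Monomials that are not fixed by $Q$ have trivial stabilizer. In
particular, $B_d$ is a free $kH$-module whenever $p\nmid d$.

If $p\mid d$ then it follows that $H^1(H,B_d)\to H^1(H,\overline B_d)$ is bijective, and likewise
in degree $pd$. In this case we are done by Lemma~\ref{L:perm}.

Now let $p\nmid d$, and let $h\in B_d$ represent a class $c\in H^1(H,\overline B_d)$ with $Fc=0$.
Then $\tr_H(h)=ef$ with $f\in B_{d-1}^H$. Let $x$ be the sum of the $x_g$ over a transversal for
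$H$ in $G$; so $\tr_H(x)=e$. Since $\tr_H(h-xf)=0$ and $B_d$ is free, we may assume that $h=xf$.
Consider the $G$-equivariant $A$-algebra map
$$
\varepsilon\colon B\to B'=A[x_\gamma\mid\gamma\in G/Q]\ ,\qquad x_g\mapsto x_{gQ}\ .
$$
It kills $e$, and $Q$ acts trivially on the reduced algebra $B'$. Since $Fc=0$, the image of $c$
in $H^1(Q,B')=\Hom(Q,B')$ must vanish. This says that
$$
0=\tr_{H/Q}(\varepsilon(h))=\Big(\sum_\gamma x_\gamma\Big)\varepsilon(f)\ ,
$$
and so $\varepsilon(f)=0$. The coefficients of $f$ are constant on $Q$-orbits of monomials,
because $Q$ acts trivially on $A$. Orbits of length $p$ thus contribute zero to $\varepsilon(f)$,
while distinct $Q$-fixed monomials have distinct images under $\varepsilon$. Hence no $Q$-fixed
monomial occurs in $f$. The other monomials span a free $kH$-module over $A$, and so
$f=\tr_H(f')$ for some $f'\in B$. Modulo coboundaries, $h=x\tr_H(f')$ is congruent to
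$\tr_H(x)f'=ef'$. Therefore, $c=0$.
\end{proof}

\subsection{Blocks of size $q+1$}
Here we can descend from $q$ to $q/p$. Part (b) below will also serve to produce non-factorial
rings.

\begin{lem}\label{L:plus}
Put $T=S(V_{q+1})$.
\begin{enumerate}
\item[(a)] $F$ is injective on $H^1(Q,T)$.
\item[(b)] If $q>1$ then $T^Q$ has a $G/Q$-subalgebra $T'\cong S(V_{q/p+1})$ so that $T^Q/T'$ is
a free $k[G/Q]$-module.
\item[(c)] $T$ has \textnormal{(F)}.
\end{enumerate}
\end{lem}

\begin{proof}
The module $V_{q+1}$ has a basis consisting of elements $y$ and $x_i$ $(i\in\bbZ/q)$ with
$\sigma(y)=y+x_0$ and $\sigma(x_i)=x_{i+1}$. Indeed, these formulas define a module of dimension
$q+1$ that is generated by $y$. Put $B=k[x_i\mid i\in\bbZ/q]$, $e=\sum_ix_i$, and
$z=y^p-e^{p-1}y$. Then $\tau(y)=y+e$, and $\tau$ fixes $B[z]$.

(a) The elements $y_j=\frac1{j!}\,y(y-e)\cdots(y-(j-1)e)$ with $0\le j<p$ form a basis of $T$ over
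$B[z]$, and $(\tau-1)y_j=ey_{j-1}$ for $j\ge1$. Since $\tr_Q=(\tau-1)^{p-1}$, we get
$$
T^Q=B[z]\ ,\qquad\Ker(\tr_Q)=\bigoplus_{j<p-1}B[z]y_j\ ,\qquad(\tau-1)T=\Ker(\tr_Q)\cap eT\ .
$$
Now (a) follows, because $eT$ is a prime ideal.

(b) Put $r=q/p$ and $u_i=\prod_{j=0}^{p-1}x_{i+jr}$ for $i\in\bbZ/r$. The monomials of $B$ that
are fixed by $\sigma^r$ span the subalgebra $B'=k[u_i\mid i\in\bbZ/r]$. The other monomials span a
free $k[G/Q]$-module $P$; so $B=B'\oplus P$. We have
$$
\sigma(z)=z+w\qquad\text{with}\qquad w=x_0^p-e^{p-1}x_0\ .
$$
The only monomial of $B'$ that occurs in $w$ is $u_0$, and its coefficient is $-(p-1)!=1$. Thus,
$w-u_0\in P$. Moreover, $\tr_{G/Q}(w)=\tau(z)-z=0$ and $\tr_{G/Q}(u_0)=0$. Since $P$ is free, it
follows that $w-u_0=(\sigma-1)w'$ for some $w'\in P$. The element $z'=z-w'$ satisfies
$\sigma(z')=z'+u_0$, and hence $T'=B'[z']$ is isomorphic to $S(V_{r+1})$. Finally, the degree in
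$z'$ gives an ascending filtration of $T^Q/T'=B[z']/B'[z']$ whose factors are isomorphic to $P$.
So $T^Q/T'$ is free.

(c) For $q=1$, this is (a). For $q>1$ and $Q\le H\le G$, part (b) shows that the inclusion of $T'$
induces an isomorphism $H^1(H/Q,T')\cong H^1(H/Q,T^Q)$. By induction on $q$, the map $F$ is
injective on this group. Now use (a) and \eqref{E:infres}.
\end{proof}

\section{Cyclic $p$-groups}\label{S:cyclic}

\subsection{Three obstructions}
It remains to find special classes for the modules that are not reached by Section~\ref{S:frob}.

\begin{lem}\label{L:bad}
Let $G=\langle\sigma\rangle$ have order $pq$. Then $H^1(G,S(W))$ contains a nonzero special class
for each of the following modules $W$:
\begin{enumerate}
\item[(a)] $V_a\oplus V_b$ with $q<a\le b<pq$;
\item[(b)] $V_n$ with $q+2\le n\le pq-2$;
\item[(c)] $V_a\oplus V_{q+1}$, where $a<q$ is not a power of $p$.
\end{enumerate}
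\end{lem}

\begin{proof}
Put $Q=\langle\sigma^q\rangle$. For $a\le b$, consider the elements $h_j=t^j\otimes1$ of
$V_a\otimes V_b=k[t_1,t_2]/(t_1^a,t_2^b)$. The operator $\tr_G=(\sigma-1)^{pq-1}$ acts on this
module as multiplication by $(t_1+t_2+t_1t_2)^{pq-1}$. Furthermore, $\sigma^q-1$ acts on $V_a$ as
$t^q$. Hence, if
\begin{equation}\label{E:range}
j\ge\max\{q,\ a+b-pq\}\ ,
\end{equation}
then $\tr_G(h_j)=0$ and $h_j\in\big((\sigma^q-1)V_a\big)\otimes V_b$.

To detect these elements, let $\iota$ be the continuous $k$-algebra involution of $k[[t]]$ with
$\iota(1+t)=(1+t)^{-1}$. It preserves all ideals. The map
$$
\psi\colon V_a\otimes V_b\to V_a\ ,\qquad\alpha\otimes\beta\mapsto\alpha\,\iota(\beta)
$$
vanishes on the image of $\sigma-1$, and $\psi(h_j)=t^j$.

(a) The value $j=a-1$ satisfies \eqref{E:range}, and $V_a\otimes V_b$ is a direct summand of the
$G$-module $S(W)$. Thus, $h_j\in I_{S(W)}(Q)$ represents a special class, with $D=1$ in
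Section~\ref{SS:special}. This class is nonzero, because $\psi(h_j)\neq0$.

(b) Take $a=b=n$. Both $j=n-2$ and $j=n-1$ satisfy \eqref{E:range}. Choose the even one if $p$ is
odd, and the odd one if $p=2$. The image of $h_j$ in $S^2(V_n)$ represents a special class. Since
$\psi(\beta\otimes\alpha)=\iota\psi(\alpha\otimes\beta)$, the map $\psi$ induces a map
$S^2(V_n)\to V_n/(1-\iota)V_n$. So it suffices to show that $t^j\notin(1-\iota)V_n$. Otherwise,
there is a power series $\gamma=t^j+\cdots$ with $\iota(\gamma)=-\gamma$. But
$\iota(t)=-t+t^2-\cdots$. For odd $p$, the series $\iota(\gamma)$ therefore starts with $t^j$, a
contradiction. For $p=2$, the coefficient of $t^{j+1}$ in $\iota(\gamma)+\gamma$ equals $j\neq0$,
again a contradiction.

(c) We argue by induction on $q$, noting that $q>1$. The group $Q$ acts trivially on $A=S(V_a)$.
With $T$ and $T'$ as in Lemma~\ref{L:plus}, we have $S(W)=A\otimes T$, and the $G/Q$-algebra
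$A\otimes T'$ is isomorphic to $S(V_a\oplus V_{q/p+1})$. Thus, $H^1(G/Q,A\otimes T')$ contains a
nonzero special class: this follows from (a) if $a>q/p$, and by induction if $a<q/p$. The first of
the maps
$$
H^1(G/Q,A\otimes T')\to H^1(G/Q,A\otimes T^Q)\to H^1(G,A\otimes T)
$$
is bijective by Lemma~\ref{L:plus}(b), and the second is injective by \eqref{E:infres}. Both
preserve special classes.
\end{proof}

\subsection{The classification}
Recall that $n_1\le\dots\le n_s$ are those sizes of Jordan blocks of $\sigma$, with
multiplicities, that are not powers of $p$, and that $q_i<n_i<pq_i$. We regard \eqref{E:star} as
satisfied if $s=0$.

\begin{thm}\label{T:main}
Let $G=\langle\sigma\rangle\le\GL(V)$ be a cyclic $p$-group. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Rhat^G$ is factorial;
\item[(ii)] $F$ is injective on $H^1(G,R)$;
\item[(iii)] the Jordan blocks of $\sigma$ satisfy \eqref{E:star}.
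\end{enumerate}
If these conditions fail then $\Cl(\Rhat^G)$ has cardinality $|k|^{\aleph_0}$.
\end{thm}

\begin{proof}
Assume (iii), and put $A_0=k$ and $A_i=S(V_{n_1}\oplus\dots\oplus V_{n_i})$. We claim that each
$A_i$ has (F). By Section~\ref{SS:F}, it suffices to check this for the quotient of $G$ of order
$pq_i$. For $i=1$, use Lemma~\ref{L:plus}(c) or Lemma~\ref{L:minus}. For $i\ge2$, the element
$\sigma^{q_i}$ acts trivially on $A_{i-1}$, because $n_{i-1}<pq_{i-1}\le q_i$. So
Lemma~\ref{L:minus} applies to $A_i=A_{i-1}\otimes S(V_{pq_i-1})$, which proves the claim. The
blocks whose size is a power of $p$ are permutation modules. Hence $R=A_s[X]$ for some $G$-set
$X$, and (ii) follows from Lemma~\ref{L:perm}. Next, (ii) implies (i), by
Corollary~\ref{C:leading}(a) and Lemma~\ref{L:descent}.

Finally, assume that (iii) fails. Then either two of the $q_i$ coincide, or some $n_i$ is
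different from both $q_i+1$ and $pq_i-1$, or else $n_i=q_i+1$ and $n_1<q_i$ hold for some $i\ge2$.
Accordingly, $V$ has a direct summand $W$ as in part (a), (b), or (c) of Lemma~\ref{L:bad}, on
which $G$ acts through its quotient of order $pq$. By inflation, $H^1(G,S(W))$ contains a nonzero
special class. So does $H^1(G,R)$, since the subalgebra $S(W)$ is a $G$-module direct summand of
$R$. The $p$-group $G$ fixes a nonzero linear form on $V$. Hence Proposition~\ref{P:stab} applies
with $C=G$ and shows that $\Cl(\Rhat^G)$ has cardinality $|k|^{\aleph_0}$.
\end{proof}

The proof also yields the following result for arbitrary groups.

\begin{cor}\label{C:general}
Let $G\le\GL(V)$ be a finite group.
\begin{enumerate}
\item[(a)] If a Sylow $p$-subgroup of $G$ permutes a basis of $V$, or is generated by an element
satisfying \eqref{E:star}, then $\Cl(\Rhat^G)$ is a finite $p'$-group.
\item[(b)] If the stabilizer of some nonzero linear form on $V$ is a cyclic $p$-group whose
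generator violates \eqref{E:star}, then $\Cl(\Rhat^G)$ has cardinality $|k|^{\aleph_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $P$ be the Sylow subgroup. By Lemma~\ref{L:perm} or Theorem~\ref{T:main}, the map $F$ is
injective on $H^1(P,R)$; so $H^1(P,U_1)$ is trivial. The $p$-primary group $H^1(G,U_1)$ embeds
into this group by restriction. Now apply Lemma~\ref{L:descent}.

(b) The last paragraph of the proof of Theorem~\ref{T:main} provides the special class that is
required in Proposition~\ref{P:stab}.
\end{proof}

\subsection{Example: Groups of order $p$}
For $|G|=p$, the ring $\Rhat^G$ is factorial if and only if $\sigma$ has at most one Jordan block
of size different from $1$ and $p$, and this block has size $2$ or $p-1$. Otherwise, the class
group is an $\bbF_p$-vector space of dimension $|k|^{\aleph_0}$, being annihilated by $|G|$. The
smallest non-factorial cases are $V_2\oplus V_2$ for $p=3$ and $V_3$ for $p\ge5$.

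\subsection{Example: Indecomposable modules}
For $V=V_n$, Theorem~\ref{T:main} reads:
\begin{quote}
$\Rhat^G$ is factorial if and only if $n\in\{p^j-1,\ p^j,\ p^j+1\}$ for some $j\ge0$.
\end{quote}
By \cite{es}, this ring has depth $\min\{n,3\}$. In particular, $V_4$ gives a complete local ring
of dimension $4$ that is not Cohen-Macaulay. It is factorial for $p=2$, which is the completion of
Bertin's example, and for $p=3$ and $p=5$, but for no other prime.

\subsection{Example: Two copies}
If $G$ is a cyclic $p$-group and $V=W\oplus W$, then \eqref{E:star} forces $s=0$. Thus, $\Rhat^G$
is factorial if and only if $G$ permutes a basis of $W$.

\subsection{Example: Binary forms}
Let $G=\SL_2(\bbF_p)$ act on the space of binary forms of degree $d$ in $X$ and $Y$, and let $V$
be the dual space. Assume that $3\le d\le p-3$ and that $d$ is prime to $p-1$, as for cubics in
characteristic $11$. Then $G$ acts faithfully, and $R^G$ is factorial because $G$ is perfect. The
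stabilizer of the form $X^d$ has order $p$, and its generator acts on $V$ as a single Jordan block
of size $d+1$. By Corollary~\ref{C:general}(b), the class group of $\Rhat^G$ is uncountable.

\end{document}
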